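# Boojums and Saturn Rings in Global Landau–de Gennes Minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-constant Landau–de Gennes energy outside a spherical colloid with Nobili–Durand anchoring. Huang and Yu proved that boojums and a Saturn ring coexist in minimizers subject to the Lyuksyutov constraint, axial symmetry and mirror symmetry. We remove the constraint for every radius and every temperature in their range, with an anchoring threshold that stays bounded in the Lyuksyutov limit. We then remove both symmetries. If the anchoring is close to the far field in $L^2$, on the scale of the coherence length, the global minimizer is unique and carries both defects once the anchoring is strong. This covers all admissible anchorings on small colloids, and some on every colloid. The size condition is sharp up to a universal constant: on large colloids there are admissible anchorings whose global minimizers have neither defect.

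## 1. Introduction

The Landau–de Gennes theory describes a nematic liquid crystal by a field $Q$ with values in $\mathcal S_0$, the space of symmetric traceless $3\times3$ matrices. A state is *isotropic* if $Q=0$, *biaxial* if its eigenvalues are distinct, and *uniaxial* otherwise. The *director* is the eigenline of the largest eigenvalue. It is undefined where that eigenvalue is multiple, and such points are called *disclinations*.

### 1.1. Background

A colloid immersed in a nematic may be accompanied by surface defects at its poles (boojums) and by a disclination loop around its equator (a Saturn ring). For homeotropic anchoring, Alama, Bronsard and Lamy [2] showed that equilibria around a shrinking colloid converge to an explicit harmonic field, and they found a Saturn ring in that limit field. For vanishing correlation length, a ring was obtained in [1] by minimizing under axial and mirror symmetry. Tai and Yu [12] identified boojums in the large-body limit with planar degenerate anchoring.

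The closest work is that of Huang and Yu [6], who proved that the two defects coexist when the anchoring is strong enough. They use the ansatz of Yu [13], which was carried to large finite values of the temperature parameter for droplets in [11]. Their theorem assumes that $|Q|$ is constant (the Lyuksyutov constraint) and that all competitors have axial and mirror symmetry. Their solutions have singular points on the axis. Unrestricted minimizers under the constraint are smooth [4], so these solutions do not minimize outside their symmetry class.

Symmetry of unrestricted minimizers is known in some bounded domains. Lamy [8] proved uniqueness in thin nematic cells and symmetry breaking in thick ones. Di Fratta, Slastikov and Zarnescu [3] proved axial symmetry in a ball for the constrained Dirichlet energy without bulk potential.

The natural question is whether coexistence holds for global minimizers of the unconstrained energy, for every colloid and every anchoring considered in [6]. We show that this is false in general, and we determine, up to a universal factor, the radii for which it is true.

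### 1.2. Notations and Symmetry

We write $r=|x|$ and use cylindrical coordinates $(\rho,\varphi,z)$ with frame $\mathbf e_\rho,\mathbf e_\varphi,\mathbf e_z$. The energy of [6], before the constraint is imposed, is
$$\int_{|x|>R}\Big(\tfrac12|\nabla\mathbf Q|^2+f_B(\mathbf Q)-\min f_B\Big)+\frac W2\int_{|x|=R}|\mathbf Q-\mathbf Q^\circ|^2,\qquad f_B=-\tfrac{a^2}2|\mathbf Q|^2-\sqrt6\operatorname{tr}\mathbf Q^3+\tfrac12|\mathbf Q|^4 .$$
Put $s_*=\frac{\sqrt6}8(3+\sqrt{9+8a^2})$ and $\mathbf Q(Rx)=s_*Q(x)$. After division by $s_*^2R$, the energy on $\Omega=\{r>1\}$ becomes
$$F(Q)=\int_\Omega e(Q)+\frac\nu2\int_{\partial\Omega}|Q-Q^\circ|^2,\qquad e=\tfrac12|\nabla Q|^2+f,\qquad f=\frac\gamma2|G|^2+\frac\sigma4g^2. \tag{1.1}$$
Here
$$G=Q^2-\tfrac13|Q|^2I-\tfrac13Q,\qquad g=|Q|^2-\tfrac23,$$
$$\nu=WR,\qquad\gamma=3\sqrt6\,s_*R^2,\qquad\sigma=(2s_*^2-\sqrt6\,s_*)R^2 .$$
The values $R>0$, $a\ge0$ correspond exactly to $0<\gamma\le6\sigma$, which is assumed throughout. The number $\sqrt\sigma$ is comparable to $(1+a)R$ and is the radius in units of the coherence length. The Lyuksyutov limit of [6] is $a\to\infty$ with $\mu=aR^2$ fixed, that is, $\sigma\to\infty$ and $\gamma\to9\mu/\sqrt2$. We allow $\nu=\infty$, meaning $Q=Q^\circ$ on $\partial\Omega$.

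The zeros of $f$ are the tensors $\mathbf n\otimes\mathbf n-I/3$ with $|\mathbf n|=1$. Let
$$Q_\infty=\mathbf e_z\otimes\mathbf e_z-I/3,\qquad \mathcal H=\{Q:\Omega\to\mathcal S_0:\ \nabla Q\in L^2,\ Q-Q_\infty\in L^6\}.$$
We always assume $Q^\circ\in C^2(\partial\Omega;\mathcal S_0)$ and $|Q^\circ|\le|Q_\infty|$. A *global minimizer* minimizes $F$ over $\mathcal H$. The set of disclinations of $Q$ in $\Omega$ is denoted by $Z(Q)$.

A field is *symmetric* if $Q(Ox)=OQ(x)O^\top$ for all $O\in O(3)$ with $O\mathbf e_z=\pm\mathbf e_z$. This is the $\mathcal R$-axial symmetry of [6]. A *symmetric minimizer* minimizes $F$ among symmetric fields in $\mathcal H$. For a symmetric field, $\mathbf e_\varphi$ is an eigenvector, and we set
$$v=Q_{zz},\qquad p=Q_{\rho\rho}-Q_{\varphi\varphi},\qquad d=Q_{\rho z},\qquad q=Q_{\rho\rho}-Q_{zz}=\tfrac12(p-3v).$$
The function $d$ is odd in $z$ and the others are even. On the axis, $Q=-qQ_\infty$. In the notation of [6], $v,p,d,q$ are positive multiples of $u_2,\ u_1,\ u_3,\ u_1-\sqrt3u_2$.

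We use three conditions on the anchoring.

- **(A1)** $Q^\circ$ is symmetric, $p^\circ\ge0$, $zd^\circ\ge0$ and $d^\circ\not\equiv0$.
- **(A2)** $q^\circ>0$ at the poles and on the equator.
- **(A3)** $|Q^\circ|\equiv|Q_\infty|$, and $Q^\circ=-Q_\infty$ near the poles.

We call $Q^\circ$ *admissible* if (A1) and (A2) hold. The coexistence theorem of [6] assumes all three conditions, and also that $p^\circ$ is not constant. All of its hypotheses hold for
$$v^\circ=\tfrac23\cos\chi,\qquad p^\circ=\tfrac2{\sqrt3}\sqrt{1-z^2/4}\,\sin\chi,\qquad d^\circ=\tfrac z{2\sqrt3}\sin\chi, \tag{1.2}$$
where $\chi=\chi(z)\in[0,\pi]$ is smooth, even and nonconstant, equals $\pi$ near $z=\pm1$, and satisfies $\chi(0)>\pi/3$.

### 1.3. Main Results

**Definition 1.1.** Let $Q$ be symmetric.

(1) $Q$ *has boojums* if, for some $z_1>1$, it is a negative multiple of $Q_\infty$ on the segments $\{\rho=0,\ 1\le|z|<z_1\}$ and vanishes at their outer ends. We also require that, near each point of the segments, $Q$ is biaxial off the axis and the director tends to $\pm\mathbf e_\rho$ as $\rho\to0$.

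(2) $Q$ *has a Saturn ring* if some point $(r_1,0)$ of the $(\rho,z)$-plane, with $r_1>1$, is a disclination with a biaxial punctured neighborhood. We also require that the director lies in this plane and turns by $-\pi$ along small counterclockwise circles about the point. Thus the ring has strength $-\frac12$.

Our first result removes the constraint.

**Theorem 1.2.** *Let $Q^\circ$ be admissible.*

(1) *For every $(\sigma,\gamma)$ there is $\nu_0<\infty$ such that, for $\nu\in[\nu_0,\infty]$, every symmetric minimizer has boojums and a Saturn ring.*

(2) *If* (A3) *also holds, one $\nu_0$ serves for all $\sigma$ and all $\gamma$ in a given compact subset of $(0,\infty)$. In particular, for fixed $\mu=aR^2$, one $\nu_0$ serves for all $a\ge1$.*

Item (1) is proved in Section 3 by the sign argument of [6, 13]. Item (2), proved in Section 4, rests on an energy estimate at the poles that does not use the regularity theory of the constrained problem.

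The next theorem, our main result, removes the symmetries as well.

**Theorem 1.3.** *There is a universal constant $c_0>0$ with the following property. If*
$$\sigma\int_{\partial\Omega}|Q^\circ-Q_\infty|^2\le c_0, \tag{1.3}$$
*then $F$ has exactly one global minimizer for each $\nu\in(0,\infty]$. If $Q^\circ$ is also admissible, this minimizer is symmetric, and it has boojums and a Saturn ring for all $\nu\ge\nu_0$. In particular, coexistence holds for the global minimizer:*

(1) *for every admissible $Q^\circ$, if $\sigma\le3c_0/(32\pi)$;*

(2) *for every radius and temperature, if $Q^\circ$ is given by* (1.2) *and the support of $\chi$ has small enough measure.*

The proof, in Section 5, expands the energy about a minimizer and shows that the remainder is positive. Expansions of this kind appear in [3, 7], and the description of the zeros of $f$ by a quadratic matrix equation appears in [9]. The difficulty here is that $\Omega$ has no Poincaré inequality, so a small potential does not make $F$ convex. We control the nonconvex part by a differential inequality for $|G|$ and $|g|$.

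For explicit anchorings we can list all disclinations. Item (2) below transfers the ring of [2] from the limit field to the actual minimizer.

**Corollary 1.4.** *Let $Q^\circ=\alpha(x\otimes x-I/3)-\beta Q_\infty$, where $\alpha>0$, $\beta\ge0$ and $\alpha^2+\alpha\beta+\beta^2\le1$. Fix $\nu\in(1,\infty)$. For all sufficiently small $\sigma$, the unique global minimizer has the following properties.*

(1) *If $\frac{\beta\nu-1}{\nu+1}>\frac{\alpha\nu}{\nu+3}$, then $Z(Q)$ consists exactly of the two boojum segments, with their isotropic ends, and one Saturn ring.*

(2) *If $\alpha=1$, $\beta=0$ and $\nu>\sqrt3$, then $Z(Q)$ is exactly one Saturn ring.*

*In both cases $\partial_\rho q<0$ on the ring.*

Finally, (1.3) is sharp up to the value of the constant, at every temperature.

**Theorem 1.5.** *There is a universal constant $C_0$ with the following property. If $\sigma\ge C_0$, there is $\varepsilon=\varepsilon(\sigma,\gamma)>0$ such that, whenever $Q^\circ$ is admissible, $\|Q^\circ+Q_\infty\|_{C^2}<\varepsilon$ and $\nu\in(1/\varepsilon,\infty]$, every global minimizer is free of disclinations on some closed half-plane bounded by the $z$-axis.*

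*Consequently no disclination lies on the axis, no disclination loop winds around it, and the minimizer is not axially symmetric.*

The theorem applies to (1.2) when $\chi$ is close to $\pi$ in $C^2$. It is proved in Section 6 by a reduction to a one-dimensional problem, in the spirit of the thick cells of [8].

**Remark 1.6.** We do not compute $c_0$ or $C_0$, and we do not decide what happens at intermediate sizes. For general admissible anchorings we do not determine the number of rings.

## 2. Estimates for Minimizers

Write $A_0$ for the traceless part of $A$. The Cayley–Hamilton theorem gives $(Q^3)_0=\frac12|Q|^2Q$ and $\operatorname{tr}Q^4=\frac12|Q|^4$. The map $DG(Q)V=(QV+VQ)_0-\frac13V$ is self-adjoint on $\mathcal S_0$, and these identities yield
$$DG(Q)G=\tfrac13gQ-G,\qquad G:Q=\tfrac14g|Q|^2-\tfrac32|G|^2. \tag{2.1}$$
Therefore
$$Df(Q)=\big(\sigma+\tfrac\gamma3\big)gQ-\gamma G,\qquad Df(Q):Q=\big(\sigma+\tfrac\gamma{12}\big)g|Q|^2+\tfrac32\gamma|G|^2. \tag{2.2}$$

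Global and symmetric minimizers exist by the direct method and the inequality $\|Q-Q_\infty\|_6\le C\|\nabla Q\|_2$. Both solve
$$\Delta Q=Df(Q)\ \text{ in }\Omega,\qquad Q-\nu^{-1}\partial_rQ=Q^\circ\ \text{ on }\partial\Omega. \tag{2.3}$$
In the symmetric case, this follows by averaging test fields over the symmetry group.

**Lemma 2.1.** *Let $Q$ be a global or symmetric minimizer.*

(1) *$Q\in C^1(\overline\Omega)$, $Q$ is analytic in $\Omega$, $Q\to Q_\infty$ at infinity, and $|Q|\le|Q_\infty|$.*

(2) *$e(Q)\le C\sigma$ for $r\ge1+\sigma^{-1/2}$, with $C$ universal.*

(3) *If $\sigma\le K$, $\|Q^\circ\|_{C^2}\le K$ and $\nu\in[1,\infty]$, then $\|Q\|_{C^{1,1/2}(\overline\Omega)}\le C(K)$.*

*Proof.* Since $Df$ is cubic and vanishes at $Q_\infty$, the function $\Delta Q$ is locally in $L^2$ up to the boundary. Its $L^2$ norm on unit balls tends to zero at infinity. Elliptic regularity gives the first three assertions of (1).

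Suppose $g$ has a positive maximum. At an interior maximum point, (2.2) gives $\Delta g>0$, which is impossible. A boundary maximum point requires $\nu<\infty$, and then $\partial_rg=2\nu Q:(Q-Q^\circ)>0$, which is also impossible. Hence $g\le0$.

It follows that $f+|\Delta Q|\le C\sigma$. The interior gradient estimate on balls of radius $\sigma^{-1/2}$ gives (2).

For (3), only the boundary needs attention. Let $\eta$ be a smooth cutoff equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Let $N$ be the Newtonian potential of an extension of $\Delta(\eta Q)$ to $\mathbb R^3$. Let $\phi$ be the decaying harmonic function in $\Omega$ with boundary values $Q^\circ-N+\nu^{-1}\partial_rN$. Expansion in spherical harmonics shows that
$$(\eta Q-N)(x)=\nu\int_1^\infty t^{-\nu-1}\phi(tx)\,dt,$$
with the right side read as $\phi(x)$ if $\nu=\infty$. This is an average of dilates of $\phi$, so it obeys the Hölder bounds of $\phi$ uniformly in $\nu$. Since $N$ is bounded in $C^{1,1/2}$, the field $Q$ is bounded in $C^{0,1/2}$. A Hölder extension then makes $N$ bounded in $C^{2,1/2}$, and the same formula gives (3). ∎

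By interpolation, a sequence that satisfies the bound in (3) and converges in $Q_\infty+L^6$ also converges in $C^1$, uniformly on $\overline\Omega$.

## 3. Boojums, Saturn Rings and Their Local Structures

This section proves Item (1) of Theorem 1.2. For symmetric fields,
$$|Q|^2=\tfrac32v^2+\tfrac12p^2+2d^2,\qquad\operatorname{tr}Q^3=\tfrac34v(v^2-p^2)+\tfrac32(v+p)d^2, \tag{3.1}$$
$$|\nabla Q|^2=\tfrac32|\nabla v|^2+\tfrac12|\nabla p|^2+2|\nabla d|^2+2\rho^{-2}(p^2+d^2).$$
With $m=(\sigma+\frac\gamma3)g+\frac\gamma3$, equation (2.3) gives
$$\Delta p-\frac{4p}{\rho^2}=(m+\gamma v)p-\gamma d^2,\qquad\Delta d-\frac d{\rho^2}=(m+\gamma Q_{\varphi\varphi})d. \tag{3.2}$$
Note also that $f+\frac\gamma3\operatorname{tr}Q^3$ depends only on $|Q|$.

**Proposition 3.1.** *Assume* (A1), *and let $Q$ be a symmetric minimizer.*

(1) *Off the axis, $p>0$ in $\Omega$, and $zd>0$ when $z\ne0$.*

(2) *$Z(Q)=\Omega\cap\big(\{\rho=0,\ q\ge0\}\cup\{z=0,\ q=0\}\big)$.*

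(3) *If $q>0$ at the poles, then $Q$ has boojums.*

(4) *If $q>0$ somewhere on $\overline\Omega\cap\{z=0\}$, then $Q$ has a Saturn ring.*

*Proof.* Replace $(v,p,d)$ by $(v,\tilde p,\tilde d)=(v,|p|,\operatorname{sgn}(z)|d|)$. This preserves $|Q|$ and $|\nabla Q|$. It does not decrease $\operatorname{tr}Q^3$, and by (A1) it does not increase the surface energy. The new field is therefore a symmetric minimizer and solves (2.3).

Since $d^\circ\not\equiv0$, we have $\tilde d\not\equiv0$. By (3.2) and the strong maximum principle, $\tilde d>0$ in the connected region $\{\rho>0,\ z>0,\ r>1\}$. Hence $d=\pm\tilde d$ with a fixed sign. Both functions satisfy the boundary condition with datum $d^\circ\not\equiv0$, so the sign is $+$.

The first equation of (3.2) now gives $\tilde p>0$ off the axis, so $p=\pm\tilde p$. The sign $-$ would make the replacement strictly increase $\int\operatorname{tr}Q^3$, contradicting minimality. This proves (1).

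The eigenvalues of $Q$ are $Q_{\varphi\varphi}$ and
$$\lambda_\pm=\tfrac12\Big(-Q_{\varphi\varphi}\pm\sqrt{q^2+4d^2}\Big).$$
Off the axis, $\lambda_+\ge Q_{\rho\rho}>Q_{\varphi\varphi}$. So the disclinations there are the zeros of $q+2id$, and elsewhere the director is
$$\cos\psi\,\mathbf e_\rho+\sin\psi\,\mathbf e_z,\qquad2\psi=\arg(q+2id). \tag{3.3}$$
Together with (1) and the formula $Q=-qQ_\infty$ on the axis, this gives (2).

Since $q\to-1$ at infinity, in case (3) there is a first zero $z_1>1$ of $q$ on the upper axis. At the points below it, $Q_{\varphi\varphi}>\lambda_-$ and $q+2id>0$. Hence $\lambda_+>Q_{\varphi\varphi}>\lambda_-$ at nearby points off the axis, and $\psi\to0$ modulo $\pi$ as $\rho\to0$.

In case (4), $q(\cdot,0)$ is analytic and tends to $-1$. Its zeros in $(1,\infty)$ are thus isolated, and it changes from positive to negative at some $r_1>1$. At $(r_1,0)$ we have $\lambda_+=\lambda_->Q_{\varphi\varphi}$, so a punctured neighborhood is biaxial. Follow a small circle counterclockwise from its rightmost point. By (1), $q+2id$ passes from the negative axis through the upper half-plane to the positive axis, and returns through the lower half-plane. By (3.3), $\psi$ changes by $-\pi$. ∎

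The tangent map found in [6] persists. Hopf's lemma gives $\partial_zd>0$ at $(r_1,0)$, and $\partial_zq=\partial_\rho d=0$ there by parity. Along the ray from $(r_1,0)$ with angle $\vartheta\notin\pi\mathbb Z$, it follows that $\cot2\psi\to\frac12\varkappa\cot\vartheta$, where $\varkappa=\partial_\rho q/\partial_zd\le0$.

*Proof of* (1) *in Theorem 1.2.* By (2.3) and Lemma 2.1(3), $|Q-Q^\circ|\le C(K)/\nu$ on $\partial\Omega$ when $\nu\ge1$. For large $\nu$, (A2) gives $q>0$ at the poles and on the equator, and Proposition 3.1 applies. The threshold is uniform for $\sigma\le K$. ∎

## 4. Smallness of Scaled Energy and the Uniform Threshold

Bounded $\sigma$ has just been treated. By Proposition 3.1 and a contradiction argument, Item (2) of Theorem 1.2 reduces to the following statement.

**Proposition 4.1.** *Assume* (A1)–(A3). *Let $\sigma_k\to\infty$, $\nu_k\to\infty$ and $\gamma_k\to\gamma\in(0,\infty)$, and let $Q_k$ be symmetric minimizers of the corresponding energies $F_k$. Along a subsequence, $q_k>0$ at the poles and at some point of $\overline\Omega\cap\{z=0\}$.*

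*Proof.* If $\nu_k=\infty$, the conclusion is (A2). So assume $\nu_k<\infty$.

**Step 1. The limit problem.** Let $\mathcal H_*$ consist of the symmetric $P\in\mathcal H$ with $|P|=|Q_\infty|$ a.e. and trace $Q^\circ$. Put $F_*(P)=\int_\Omega\frac12|\nabla P|^2+\frac\gamma2|G(P)|^2$. On $1\le r\le2$, consider the Lipschitz field
$$(2-r)Q^\circ(x/r)+(r-1)Q_\infty+(r-1)(2-r)\rho\,(\mathbf e_\rho\otimes\mathbf e_\rho-\mathbf e_\varphi\otimes\mathbf e_\varphi).$$
Its $p$-component is at least $2(r-1)(2-r)\rho$, and near the axis its $v$-component is $\frac23(2r-3)$. So it vanishes only at $\pm\frac32\mathbf e_z$, and near these points its norm is comparable to the distance from them. Normalizing it and extending by $Q_\infty$ gives an element of $\mathcal H_*$ with finite energy.

For each $P\in\mathcal H_*$ of finite energy, $F_k(Q_k)\le F_k(P)\to F_*(P)$. By lower semicontinuity, a subsequence converges weakly and in $L^2_{\rm loc}(\overline\Omega)$ to a minimizer $Q_*$ of $F_*$ on $\mathcal H_*$. Moreover, $F_k(Q_k)\to F_*(Q_*)$.

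**Step 2. The equator.** Suppose $q_k\le0$ on $\{z=0\}$. For $0<t<t_0$, let $\Gamma_t$ be the arc of radius $t$ about $(1,0)$ in the $(\rho,z)$-plane that joins $(1+t,0)$ to a point $x_t\in\partial\Omega\cap\{z>0\}$. If $t_0$ is small, then $q^\circ(x_t)\ge q_0>0$. The Cauchy–Schwarz inequality gives
$$q_0^2\le(\nu_k^{-1}+\pi t)\Big(\nu_k|q_k-q^\circ|^2(x_t)+\int_{\Gamma_t}|\nabla q_k|^2\Big).$$
Dividing by $\nu_k^{-1}+\pi t$ and integrating in $t$ yields $q_0^2\log(1+\pi\nu_kt_0)\le CF_k(Q_k)$. This fails for large $k$.

**Step 3. Monotonicity at the north pole.** Flatten the boundary by a Möbius map that commutes with the orthogonal maps fixing $\mathbf e_z$. Near the pole, $\Omega$ becomes $\{y_3>0\}$ and the pole becomes $y=0$. The conformal factor $\Lambda$ is smooth, with $\Lambda(0)=1$. In the remaining steps, $r,\theta,\rho,\varphi$ refer to $y$, with $\cos\theta=y_3/r$.

For small $t$, the energy in the half-ball $B_t^+$ with flat face $D_t$ is
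$$\mathcal E_k(t)=\int_{B_t^+}\Big(\frac\Lambda2|\nabla Q_k|^2+\Lambda^3f(Q_k)\Big)+\frac{\nu_k}2\int_{D_t}\Lambda^2|Q_k+Q_\infty|^2 .$$
Define $\mathcal E_*$ in the same way from $F_*$. The total energies converge and the energy outside $B_t^+$ is lower semicontinuous, so
$$\limsup_k\mathcal E_k(t)\le\mathcal E_*(t). \tag{4.1}$$

Axially symmetric deformations of $B_t^+$ are allowed in the minimization, once they are mirrored at the south pole. We use the fields $\eta(r)y$, as in the classical boundary monotonicity formula [10]. The first variation weights the elastic, surface and bulk terms by $1$, $2$ and $3$, up to errors $O(t)$ coming from $\Lambda$. For $\mathcal E=\mathcal E_k$ or $\mathcal E_*$, this gives
$$t\mathcal E'(t)\ge(1-Ct)\mathcal E(t)+t\int_{\partial B_t\cap\{y_3>0\}}\Lambda|\partial_rQ|^2\quad\text{for a.e. }t, \tag{4.2}$$
with $C$ universal. Hence $\exp(Ct)\mathcal E(t)/t$ is nondecreasing, and $\Theta=\lim_{t\to0}\mathcal E_*(t)/t$ exists.

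**Step 4. We show that $\Theta=0$.** Put $Q^t(y)=Q_*(ty)$ and $e_t=\frac12|\nabla Q^t|^2$. By (4.2), as $t\to0$,
$$\int_{B_s^+}e_t\to\Theta s\quad(0<s\le1),\qquad\int_{B_1^+}|\partial_rQ^t|^2\to0. \tag{4.3}$$

Extend $Q_*$ by $-Q_\infty$ below the flat face. Let $X$ be an axially symmetric $C^1$ vector field supported in $\overline{B_1}$, with $X_3\ge0$ on $\{y_3=0\}$. Transporting $Q_*$ by the forward flow of $tX(y/t)$ gives competitors in $\mathcal H_*$. The bulk potential is bounded and $\mathcal E_*(t)\le Ct$, so the one-sided first variation yields
$$\int_{B_1^+}\big(e_t\operatorname{div}X-\partial_iQ^t:\partial_jQ^t\,\partial_iX_j\big)\ge-C_Xt. \tag{4.4}$$

Let $\eta=(1-r^2)_+^2$. For $X=\eta\,\mathbf e_3$, the integrand is $\eta'(e_t\cos\theta-\partial_rQ^t:\partial_3Q^t)$. Since $\eta'\le0$, (4.3) and (4.4) imply $\int|\eta'|e_t\cos\theta\to0$. We have $|\eta'|\ge4r\eta$, and (4.3) controls small half-balls, so also
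$$\int\eta\,e_t\cos\theta\to0. \tag{4.5}$$
The choices $X=\pm\eta y_3\mathbf e_3$ now give $\int\eta(e_t-|\partial_3Q^t|^2)\to0$. Equivalently,
$$\int\eta\,e_t=\int\eta\big(|\partial_\rho Q^t|^2+\rho^{-2}|\partial_\varphi Q^t|^2\big)+o(1).$$

The first term on the right tends to zero because $|\partial_\rho Q^t|^2\le2|\partial_rQ^t|^2+4e_t\cos^2\theta$. On $\{\cos\theta\ge\tau\}$, the second term tends to zero by (4.5). On $\{\cos\theta<\tau\}$ it is at most $C\tau$, since $|\partial_\varphi Q^t|\le C$ by symmetry. Letting $\tau\to0$ gives $\int\eta e_t\to0$. By (4.3), $\Theta=0$.

**Step 5. The value at the pole.** Fix a small $\epsilon>0$ and choose $t$ with $\mathcal E_*(t)<\epsilon t$. By (4.1) and (4.2), for large $k$ we have $\mathcal E_k(s)\le C\epsilon s$ for all $s\le t$.

By symmetry, the mean of $Q_k$ over $B_s^+$ is $b_k(s)Q_\infty$, with $b_k$ continuous. Let $\ell_k=\sigma_k^{-1/2}$. For $\ell_k\le s\le t$, the Poincaré inequality and the term $\sigma_kg^2$ in the energy give
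$$s^{-3}\int_{B_s^+}\big(|Q_k-b_k(s)Q_\infty|^2+g(Q_k)^2\big)\le C\epsilon .$$
Hence $|b_k(s)^2-1|\le C\sqrt\epsilon$ on this interval.

The trace of $Q_*$ on $D_t$ is $-Q_\infty$. The Poincaré inequality for $Q_*+Q_\infty$ and the $L^2$ convergence therefore give $|b_k(t)+1|\le C\sqrt\epsilon$ for large $k$. By continuity, the same estimate holds at $s=\ell_k$. So $\phi=|Q_k+Q_\infty|^2$ has mean at most $C\epsilon$ on $B_{\ell_k}^+$.

By (2.3), $\operatorname{div}(\Lambda\nabla\phi)\ge-C\ell_k^{-2}$, and $\partial_3\phi\ge0$ on the flat face. The even reflection of $\phi$ is thus a bounded subsolution. The local maximum estimate [5, Theorem 8.17] on the ball of radius $\tau\ell_k$, with $0<\tau<1$, gives
$$\phi(0)\le C(\tau^{-3}\epsilon)^{1/2}+C\tau^2 .$$
Choose first $\tau$ and then $\epsilon$ so that $\phi(0)<|Q_\infty|^2$. Since $Q_k=-q_kQ_\infty$ at the pole, $q_k>0$ there. ∎

## 5. Uniqueness of Global Minimizers

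This section proves Theorem 1.3 and Corollary 1.4. Let $Q$ be a global minimizer. All constants $C$ are universal until the proof of the corollary. Set
$$M=\gamma|G|+\sigma|g|,\qquad\ell=\sigma^{-1/2},\qquad\delta=\int_{\partial\Omega}|Q^\circ-Q_\infty|^2\le\frac{32\pi}3 .$$
Then $M^2\le24\sigma f$ and $|Df(Q)|\le3M$.

Both $G$ and $g$ are quadratic polynomials, with quadratic parts $(V^2)_0$ and $|V|^2$. Expanding the two squares in $f$ and discarding the squares of the increments gives, for every $V\in\mathcal S_0$,
$$f(Q+V)\ge f(Q)+Df(Q):V+\gamma G:V^2+\tfrac\sigma2g|V|^2\ge f(Q)+Df(Q):V-M|V|^2. \tag{5.1}$$
The task is to absorb the last term into the Dirichlet energy.

**Lemma 5.1.** *The function $\Phi=|G|+6|g|$ satisfies*
$$\Delta\Phi\ge M-76\,e(Q) \tag{5.2}$$
*in distributions on $\Omega$. Moreover, $M\in L^1(\Omega)\cap L^\infty(\Omega)$.*

*Proof.* Recall that $g\le0$ and $\gamma\le6\sigma$. Inserting $|Q|^2=g+\frac23$ in (2.2) gives $Df(Q):Q\le\frac23\sigma g+6f$. Hence
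$$\Delta|g|=-2|\nabla Q|^2-2Df(Q):Q\ge\sigma|g|-12e .$$
Next, $\Delta G=2\sum_i((\partial_iQ)^2)_0+DG(Q)\Delta Q$. By self-adjointness, (2.1) and (2.2),
$$G:\Delta G\ge\big(\tfrac13gQ-G\big):\big((\sigma+\tfrac\gamma3)gQ-\gamma G\big)-4e|G|\ge|G|\big(\gamma|G|-5\sigma|g|-4e\big).$$
Kato's inequality gives $\Delta|G|\ge\gamma|G|-5\sigma|g|-4e$, and (5.2) follows.

The function $M$ is bounded, and $\Phi\in L^2$ because $f\in L^1$. Test (5.2) with a cutoff equal to $1$ on $\{2\le r\le\varrho\}$ and supported in $\{\frac32\le r\le2\varrho\}$. The outer cutoff term is at most $C\varrho^{-1/2}\|\Phi\|_2$. Letting $\varrho\to\infty$ gives $M\in L^1$. ∎

**Lemma 5.2.** *The quantity $E=\int_\Omega f(Q)+\int_{r>1+\ell}|\nabla Q|^2$ satisfies $E\le C(1+\sqrt\sigma)\delta$.*

*Proof.* Expand $Q^\circ-Q_\infty=\sum_jY_j$ in spherical harmonics. The minimizer of the quadratic part of $F$ is
$$H=Q_\infty+\sum_j\frac\nu{\nu+j+1}\,r^{-j-1}Y_j .$$
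As in Lemma 2.1, $|H|\le|Q_\infty|$. Suppose $P\in\mathcal H$ equals $H$ near $\partial\Omega$. Expanding the quadratic part of $F$ about $H$, the inequality $F(Q)\le F(P)$ gives
$$\int_\Omega\tfrac12|\nabla(Q-H)|^2+f(Q)\le\int_\Omega\tfrac12|\nabla(P-H)|^2+f(P). \tag{5.3}$$

Let $s=\min\{1,\ell\}$. The series for $H$ shows that
$$\int_{\mathbb S^2}|H(r\omega)-Q_\infty|^2\,d\omega\le\delta,\qquad\int_{r>1+s}|\nabla H|^2\le\delta\,\sup_j\,(j+1)(1+s)^{-2j-1}\le\frac{C\delta}s .$$
Take $P=Q_\infty+\eta(H-Q_\infty)$, where $\eta$ decreases linearly from $1$ to $0$ on $1+s\le r\le1+2s$. Since $f(P)\le C\sigma|P-Q_\infty|^2$, the right side of (5.3) is at most $C\delta/s+C\sigma s\delta\le C\delta/s$. Combining this with the bound on $\nabla H$ proves the lemma. ∎

**Lemma 5.3.** *Let $\epsilon=\sqrt\sigma E$. If $V\in L^6(\Omega)$ and $\nabla V\in L^2(\Omega)$, then*
$$\int_\Omega M|V|^2\le C(\epsilon^{1/3}+\epsilon^{2/3})\|\nabla V\|_2^2 .$$

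*Proof.* By density we may assume that $V$ is smooth with bounded support. Let $\Omega'=\{r>1+\ell\}$ and $L=\{1<r<1+2\ell\}$. Let $\eta$ increase linearly from $0$ to $1$ on $\Omega'\cap L$, with $\eta=0$ for smaller $r$ and $\eta=1$ for larger $r$.

Test (5.2) with $\eta|V|^2$ and use $|\nabla\Phi|\le C|\nabla Q|$. Bound the remaining part $(1-\eta)M$ by $C\sqrt{\sigma f}$ on $L$. We obtain
$$\int_\Omega M|V|^2\le C\int_{\Omega'}\big(e|V|^2+\sqrt e\,|V||\nabla V|\big)+C\sqrt\sigma\int_L\big(\sqrt f+\mathbf 1_{\Omega'}|\nabla Q|\big)|V|^2 .$$
By Lemma 2.1(2), $\int_{\Omega'}e^{3/2}\le C\sqrt\sigma E=C\epsilon$. The Hölder and Sobolev inequalities bound the first term by $C(\epsilon^{2/3}+\epsilon^{1/3})\|\nabla V\|_2^2$.

For each $t\ge1$,
$$\int_{r=t}|V|^4\le4\int_{r>t}|V|^3|\nabla V|\le C\|\nabla V\|_2^4 .$$
Thus $\|V\|_{L^4(L)}^2\le C\ell^{1/2}\|\nabla V\|_2^2$. The second term is therefore at most $C\sqrt{\sigma E\ell}\,\|\nabla V\|_2^2=C\epsilon^{1/2}\|\nabla V\|_2^2$. ∎

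*Proof of Theorem 1.3.* Since $\delta$ is bounded, Lemma 5.2 gives $\epsilon\le C(\sqrt{\sigma\delta}+\sigma\delta)$. If $c_0$ is small, Lemma 5.3 yields $\int M|V|^2\le\frac14\|\nabla V\|_2^2$.

Let $Q+V\in\mathcal H$ be any competitor. By Lemma 5.1, $Df(Q)\in L^{6/5}$, so $V$ may be used in the weak form of (2.3). The linear terms in the expansion of $F(Q+V)$ then cancel, and (5.1) gives
$$F(Q+V)\ge F(Q)+\int_\Omega\big(\tfrac12|\nabla V|^2-M|V|^2\big)\ge F(Q)+\tfrac14\|\nabla V\|_2^2 .$$
This proves uniqueness. If $Q^\circ$ is symmetric, then $F$ is invariant under the symmetry group. The unique minimizer is therefore symmetric, and Theorem 1.2 applies to it. Item (1) follows from $\delta\le32\pi/3$, and Item (2) from $\delta\le C|\operatorname{supp}\chi|$. ∎

*Proof of Corollary 1.4.* The assumptions give $|Q^\circ|\le|Q_\infty|$ and (A1). For small $\sigma$, the minimizer is unique and symmetric. As in [2],
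$$H=h_1\Big(\frac{x\otimes x}{r^2}-\frac I3\Big)+h_2Q_\infty,\qquad h_1=\frac{\alpha\nu}{(\nu+3)r^3},\qquad h_2=1-\frac{(1+\beta)\nu}{(\nu+1)r}.$$
Use (5.3) with a cutoff placed on $\ell\le r\le2\ell$. Since $|H-Q_\infty|\le C/r$, we get $\|\nabla(Q-H)\|_2^2\le C\sqrt\sigma$. By Lemma 2.1(3), $Q\to H$ in $C^1$, uniformly on $\overline\Omega$, as $\sigma\to0$.

On the equatorial plane, the $q$-component of $H$ is $h_1-h_2$. It has negative derivative, tends to $-1$, and is positive at $r=1$ in both cases. So it has exactly one zero, which is simple.

On the axis, the $q$-component is $-(h_1+h_2)$. The function $h_1+h_2$ is convex in $1/r$ and tends to $1$ at infinity. In case (1) it is negative at $r=1$, so it has exactly one zero, which is simple. In case (2) it is bounded below by a positive constant.

These properties are stable under uniform $C^1$ perturbation. Proposition 3.1 completes the proof. ∎

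## 6. Symmetry Breaking for Large Colloids

We first solve the problem for a constant anchoring, and then perturb. Components in this section are Cartesian.

**Proposition 6.1.** *There is a universal $C_0$ such that, if $\sigma\ge C_0$, $\nu=\infty$ and $Q^\circ\equiv-Q_\infty$, then every global minimizer is a function $U(r)$ of $r$ alone. After a rotation about the $z$-axis,*
$$U_{12}=U_{23}=0,\qquad p:=U_{11}-U_{22}>0,\qquad d:=U_{13}>0\qquad\text{for }r>1,$$
*and $p'(1)>0$.*

*Proof.* **Step 1. Reduction to one variable.** Consider
$$J(U)=\int_1^\infty\big(\tfrac12|U'|^2+f(U)\big)r^2\,dr,\qquad U(1)=-Q_\infty,\quad U(\infty)=Q_\infty .$$
The energy $F$ is the integral of $J$ over all rays, plus the energy of the angular derivatives. Radial fields are competitors. So each global minimizer is radial and minimizes $J$.

Put $v=U_{33}$, $\mathsf p=U_{11}-U_{22}+2iU_{12}$ and $\mathsf d=U_{13}+iU_{23}$. Then $|U|^2=\frac32v^2+\frac12|\mathsf p|^2+2|\mathsf d|^2$ and
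$$\operatorname{tr}U^3=\tfrac34v(v^2-|\mathsf p|^2)+\tfrac32v|\mathsf d|^2+\tfrac32\operatorname{Re}(\bar{\mathsf p}\,\mathsf d^2).$$
Replacing $(\mathsf p,\mathsf d)$ by $(p,d)=(|\mathsf p|,|\mathsf d|)$ therefore gives another minimizer. It satisfies (3.2) without the terms in $\rho^{-2}$, and with $U_{22}$ in place of $Q_{\varphi\varphi}$.

If $d\not\equiv0$, the maximum principle and Hopf's lemma give $d>0$, $p>0$ and $p'(1)>0$. Equality of the energies forces $\mathsf p$ and $\mathsf d$ to have constant phases, with $\arg\mathsf p=2\arg\mathsf d$. A rotation then gives the assertion.

It remains to exclude diagonal minimizers $U_k$ with $p_k\ge0$ and $\sigma_k\to\infty$. Passing to a subsequence, $\gamma_k$ either converges or tends to infinity.

**Step 2. The case $\gamma_k\to\gamma\in[0,\infty)$.** Replace $(p_k,0)$ by $(p_k\cos\tau,\frac12p_k\sin\tau)$. This preserves $|U_k|$, $|U_k'|$ and the boundary values. By (3.1), it increases $\operatorname{tr}U_k^3$ by $\frac38p_k^2(3v_k+p_k\cos\tau)\sin^2\tau$. Minimality and the limit $\tau\to0$ give
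$$\int_1^\infty p_k^2(3v_k+p_k)\,r^2\,dr\le0. \tag{6.1}$$

Put $\zeta_k=\frac32v_k+\frac{\sqrt3}2ip_k$, so that $|\zeta_k|^2=\frac32|U_k|^2$. Comparison with the path $\zeta=\exp(i\pi(2-r)_+)$ shows that $J(U_k)\le C$. In particular, $|\zeta_k-1|\le Cr^{-1/2}$. Along a subsequence, $\zeta_k\to\exp(i\chi)$ uniformly and weakly in $H^1_{\rm loc}$. Here $0\le\chi\le\pi$, $\chi(1)=\pi$, $\chi(\infty)=0$ and $\int\chi'^2r^2\,dr<\infty$.

The equation for $U_k$ reads $\Delta\zeta_k=m_k\zeta_k-\frac{\gamma_k}3\bar\zeta_k^{\,2}$ with $m_k$ real. Hence $(r^2\operatorname{Im}\bar\zeta_k\zeta_k')'=\frac{\gamma_k}3r^2\operatorname{Im}\zeta_k^3$, and in the limit
$$(r^2\chi')'=\tfrac\gamma3r^2\sin3\chi .$$
The integrand in (6.1) is nonnegative outside a fixed bounded interval. Fatou's lemma therefore gives
$$\int_1^\infty\sin^2\!\chi\,\sin(\chi+\tfrac\pi3)\,r^2\,dr\le0. \tag{6.2}$$

The function $h=\frac12\chi'^2-\frac\gamma9(1-\cos3\chi)$ satisfies $h'=-2\chi'^2/r$ and $h(\infty)=0$. If $h$ vanished at a finite point, $\chi$ would vanish from there on, and hence identically. So $h>0$ and $\chi'<0$ everywhere.

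For $0<s<\pi/3$, compare the points where $\chi=\frac{2\pi}3+s$ and $\chi=\frac{2\pi}3-s$. The values of $\sin(\chi+\frac\pi3)$ there are $-\sin s$ and $\sin s$. At the second point, $r$ and $\sin^2\chi$ are larger. Also $|\chi'|$ is smaller, because $h$ decreases and $\cos3\chi$ takes the same value at both points.

Using $\chi$ as the variable of integration, we conclude that the range $\frac\pi3<\chi<\pi$ contributes a positive amount to (6.2). So does the range $0<\chi<\frac\pi3$. This is a contradiction.

**Step 3. The case $\gamma_k\to\infty$.** We may assume $\sigma_k/\gamma_k\to\kappa\in[\frac16,\infty]$. For diagonal paths $Y$ with $Y(0)=-Q_\infty$ and no condition at infinity, define
$$\mathcal I(Y)=\int_0^\infty\Big(\tfrac12|Y'|^2+\tfrac12|G(Y)|^2+\tfrac\kappa4g(Y)^2\Big)dt .$$
If $\kappa=\infty$, the last term is replaced by the constraint $g(Y)=0$. The potential has three diagonal zeros, $\mathbf e_i\otimes\mathbf e_i-I/3$. Any path of finite energy can be modified, at arbitrarily small cost, to reach one of them in finite time.

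Follow such a path in the variable $t=\sqrt{\gamma_k}(r-1)$, and then rotate the director to $\mathbf e_z$ within $r\le2$. The rotation has bounded cost. Hence
$$\limsup_k\gamma_k^{-1/2}J(U_k)\le\inf\mathcal I .$$
In the variable $t$, a subsequence of $U_k$ thus converges locally uniformly to a minimizer $Y$ of $\mathcal I$. Moreover, the limit superior of the rescaled energy of $U_k$ on $\{t>T\}$ tends to zero as $T\to\infty$.

A diagonal path between small neighborhoods of two different zeros has rescaled energy bounded below, uniformly in $k$. Since $U_k(\infty)=Q_\infty$, it follows that $Y(\infty)=Q_\infty$. So $q=Y_{11}-Y_{33}$ goes from $1$ to $-1$.

Exchanging $Y_{11}$ and $Y_{33}$ on $\{q<0\}$ gives another minimizer of $\mathcal I$. Minimizers are $C^1$, so $|q|$ is $C^1$, and $q=q'=0$ at some point. But the Euler–Lagrange equation has the form $Y''=\tilde mY-(Y^2)_0$ with a continuous scalar $\tilde m$, also when $\kappa=\infty$. It gives $q''=(\tilde m+Y_{22})q$. Hence $q\equiv0$, contradicting $q(0)=1$. ∎

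*Proof of Theorem 1.5.* Fix $(\sigma,\gamma)$ with $\sigma\ge C_0$. Let $Q_k$ be global minimizers for admissible data $Q_k^\circ\to-Q_\infty$ in $C^2$ and for $\nu_k\to\infty$. It suffices to find the half-plane along a subsequence.

Add a compactly supported extension of $Q_k^\circ+Q_\infty$ to a minimizer from Proposition 6.1. This competitor shows that the limit superior of the energies of $Q_k$ is at most $4\pi\min J$. By lower semicontinuity, a subsequence converges to one of those minimizers, $U$, with $\nabla Q_k\to\nabla U$ strongly in $L^2$. By Lemma 2.1(3), the convergence holds in $C^1$, uniformly on $\overline\Omega$.

The data are rotation invariant, so we may rotate and assume that $U$ has the form in Proposition 6.1. Let $\Pi=\{x_2=0,\ x_1\ge0\}$.

As in Proposition 3.1, the inequalities $p>0$ and $d>0$ make the largest eigenvalue of $U(r)$ simple for $r>1$. The same is true of $U(\infty)=Q_\infty$. For each $\tau>0$, the field $Q_k$ therefore has no disclination in $\{r\ge1+\tau\}$ once $k$ is large.

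In the layer $1<r<1+\tau$, put $h=r-1+\nu_k^{-1}>0$. The boundary condition gives
$$Q_k(r\omega)=Q_k^\circ(\omega)+\nu_k^{-1}\partial_rQ_k(\omega)+\int_1^r\partial_rQ_k(t\omega)\,dt .$$
On $\Pi$, symmetry and (A1) give $(Q_k^\circ)_{11}-(Q_k^\circ)_{22}\ge0$ and $(Q_k^\circ)_{23}=0$. For small $\tau$ and large $k$, it follows that, on the part of $\Pi$ in the layer,
$$(Q_k)_{11}-(Q_k)_{22}\ge\tfrac12p'(1)h,\qquad|(Q_k)_{23}|\le Ch. \tag{6.3}$$

At a disclination, $Q_k=\lambda(I-3\mathbf w\otimes\mathbf w)$ with $\lambda\ge0$ and $|\mathbf w|=1$. In the layer, $Q_k$ is close to $-Q_\infty$, so $\lambda\ge\frac14$ and $w_3^2\ge\frac12$. Hence
$$(Q_k)_{11}-(Q_k)_{22}\le3\lambda w_2^2\le C(Q_k)_{23}^2\le Ch^2 .$$
This contradicts (6.3) when $\tau$ is small and $k$ is large. Thus $Z(Q_k)\cap\Pi=\emptyset$.

The half-plane $\Pi$ contains the axis and meets every loop that winds around it. Finally, if $Q_k$ were axially symmetric, it would be a negative multiple of $Q_\infty$ at points of the axis near the poles. Those points would belong to $Z(Q_k)\cap\Pi$, which is empty. ∎
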